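\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{\noindent {\bf Proof.} }
\newcommand{\qed}{\quad $\Box$ \medskip}
\newcommand{\bdd}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qtn}[thm]{Question}

\begin{document}
\title{Toroidal Dehn fillings at distance three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if a hyperbolic $3$-manifold has two toroidal Dehn fillings at distance $3$, then each filling contains an essential torus meeting the attached solid torus a universally bounded number of times, unless the manifold belongs to one explicit family of fillings of the magic manifold. In that family the number is unbounded. Thus at distance $3$ there are infinitely many cores in the sense of Gordon and Wu, and all but finitely many come from this family. There are also infinitely many cores at distances $2$ and $1$. This answers a question of Gordon and Wu.
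\end{abstract}

\section{Introduction}

A compact, connected, orientable $3$-manifold $M$ will be called {\it hyperbolic\/} if the complement of its boundary tori carries a complete hyperbolic metric of finite volume with geodesic boundary. Fix a boundary torus $T_0$. A slope $r$ on $T_0$ is {\it toroidal\/} if the Dehn filling $M(r)$ contains an essential torus. Its {\it hitting number\/} is the least number of points in which such a torus meets the core of the attached solid torus. Given toroidal slopes $r_1,r_2$, we write $n_1,n_2$ for their hitting numbers and $\Delta=\Delta(r_1,r_2)$ for their distance.

Gordon [Go] proved that $\Delta\leq 8$ and found the four manifolds with $\Delta\geq 6$. Gordon and Wu [GW] showed that every example with $\Delta=4$ or $5$ is one of $14$ manifolds or a Dehn filling of one of them, and that then $n_1,n_2\leq 6$. Their classification goes through the {\it core\/} $X(r_1,r_2)$. To form it, take punctured tori $F_1,F_2\subset M$ which realize the hitting numbers and intersect minimally, and cap off the boundary spheres of a regular neighborhood of $F_1\cup F_2\cup T_0$. There are finitely many cores with $\Delta\geq4$, and [GW, Question 24.7] asks whether the same is true for $\Delta=3$ and for $\Delta=2$.

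We show that finiteness extends to $\Delta=3$ with exactly one family of exceptions. Let $N$ be the {\it magic manifold}, the exterior of the $3$-chain link, with the slope conventions of Martelli and Petronio [MP]. For an integer $s$, put
$$E_s=N(s,\,2-s),$$
and let $T_0$ be the unfilled torus. We write $(M,r_1,r_2)\cong(M',r_1',r_2')$ if some homeomorphism carries $\{r_1,r_2\}$ to $\{r_1',r_2'\}$.

\begin{thm}
There is a constant $C$ such that

(1) if $M$ is a hyperbolic $3$-manifold with toroidal slopes $r_1,r_2$ at distance $3$, then either $n_1,n_2\leq C$, or $(M,r_1,r_2)\cong(E_s,-3,0)$ for some $s\geq 6$;

(2) for each $s\geq 6$ the manifold $E_s$ is hyperbolic, the slopes $-3$ and $0$ are toroidal, and the hitting number of $0$ is at least $s-1$.
\end{thm}

\proof (1) is Theorem 7.3, and (2) is contained in Lemma 7.1. \qed

\begin{thm}
(1) Apart from cores of the triples $(E_s,-3,0)$, there are only finitely many cores with $\Delta=3$.

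(2) For each of $\Delta=1,2,3$ there are infinitely many pairwise non-homeomorphic cores.
\end{thm}

\proof (1) follows from Theorem 1.1 and Lemma 2.4, and (2) from Lemma 7.1. \qed

So both parts of the question have a negative answer. The case $\Delta=1$ was anticipated in [GW], where an argument is outlined. Since $H_1(E_s)$ has torsion (Lemma 7.1), Theorem 1.1 together with [Go] and [GW] gives the following.

\begin{cor}
There is a universal bound on the hitting numbers of two toroidal slopes at distance at least $3$ on a hyperbolic manifold with torsion-free first homology, in particular on the exterior of a hyperbolic knot in $S^3$.
\end{cor}

For a single toroidal surgery on a knot in $S^3$ there is no such bound, by Teragaito [Te]. Our proof is by compactness. It gives no value for $C$ and, unlike [GW], it does not list the finitely many cores.

Related results at distance $3$ concern other pairs of fillings. Kang [Ka] classified the reducible and toroidal pairs, and Lee and Teragaito [LT] showed that for an annular and toroidal pair $\bdd M$ consists of at most three tori. Kang's manifolds are those of Eudave-Mu\~noz and Wu [EW], which appear in [MP] as $N(s,-4-s)$. The fillings of $E_s$ can likewise be read from the tables of [MP]. Their hitting numbers grow through twisting along an annulus, a mechanism familiar from [Os], [Te] and [BGL]. The main work here is to show that nothing else makes hitting numbers grow.

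We now outline the proof. Section 2 collects the facts we need about intersection graphs. In Section 3 we show that if one hitting number is large then the other graph has few $x$-faces. This is an asymptotic version for tori of a theorem of Lee, Oh and Teragaito [LOT] for spheres, disks and annuli, and it implies that $n_1$ stays bounded when $n_2\to\infty$. Section 4 analyzes that situation through bigons and triangles, in the manner of [GL1]. In Section 5 we pass to a limit manifold $W$ and find an annulus in $W(r_2)$ joining two different boundary tori. Section 6 shows that there is only one such $W$, using edge classes as in [GL2] and [Ka]. Section 7 gives the examples, identifies $W$ with $N$, and completes the proof.

\section{Preliminary Lemmas}

Except in Lemmas 2.4 and 7.1 we assume $\Delta=3$. We write $\{a,b\}=\{1,2\}$. By [Ka, Theorem 1.1], a reducible filling at distance $3$ from a toroidal one is $L(2,1)\#L(3,1)$. This is not toroidal, so both $M(r_a)$ are irreducible.

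Let $K_a$ be the core of the solid torus attached in $M(r_a)$, let $\hat F_a$ be an essential torus meeting it $n_a$ times, and let $F_a=\hat F_a\cap M$. We arrange that $\bdd F_1$ meets $\bdd F_2$ minimally and that no arc or circle of $F_1\cap F_2$ is trivial on either surface. The arcs form a graph $\Gamma_a$ on $\hat F_a$ with $n_a$ vertices of valence $3n_b$. For signs of vertices and edges, families of parallel edges, and (extended) Scharlemann cycles, see [GW, Section 2]. An {\it S-bigon\/} is a Scharlemann cycle of length two.

We shift the usual labeling by one half. The arcs into which $\hat F_b$ cuts $K_b$ are called {\it handles\/} and are numbered consecutively mod $n_b$. The vertex between handles $i$ and $i+1$ has label $i+\frac12$. Each corner of $\Gamma_a$ then lies on a handle.

\begin{lemma}
(1) An edge is positive in exactly one graph. No two edges are parallel in both graphs.

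(2) If $\Gamma_a$ has a Scharlemann cycle, then $\hat F_b$ separates, and the edges of the cycle do not lie in a disk of $\hat F_b$.

(3) If $n_b>2$, then $\Gamma_a$ has no extended Scharlemann cycle, and a label occurring twice in a positive family is a label of an S-bigon in that family.

(4) At most four labels are labels of Scharlemann cycles of $\Gamma_a$.

(5) If $n_b>2$, then no three parallel edges of $\Gamma_a$ are loops in $\Gamma_b$.

(6) Any $n_b$ consecutive parallel negative edges of $\Gamma_a$ form disjoint essential cycles in $\hat F_b$. If their family has more than $n_b$ edges, there is only one cycle.

(7) Suppose $n_b>2$ and all vertices of $\Gamma_b$ have the same sign. Let $e_1\cup e_2$ and $e_1'\cup e_2'$ be bigons of $\Gamma_a$, where $e_1,e_1'$ have labels $\{x,y\}$ with $x\neq y$, and $e_2,e_2'$ have labels $\{x+1,y+1\}$. If $e_1\cup e_1'$ is essential in $\hat F_b$, then $e_2\cup e_2'$ is not homotopic to it.

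(8) A regular neighborhood of a Klein bottle in $M(r_b)$ is bounded by an essential torus. Hence the Klein bottle meets $K_b$ at least $n_b/2$ times.
\end{lemma}

\proof See [GW, Lemmas 2.2--2.4, 2.12, 2.14 and 2.20]. Those proofs use the assumption on $\Delta$ only to get irreducibility of the fillings. They do not use the genus or the minimality of $F_a$. \qed

\begin{lemma}
If $n=n_b\geq5$, then a negative family of $\Gamma_a$ has at most $n+3$ edges.
\end{lemma}

\proof Suppose $e_1,\dots,e_{n+4}$ are consecutive in one family. By Lemma 2.1(6), any $n$ consecutive ones form an essential cycle through all vertices of $\Gamma_b$. So each loop $C_i=e_i\cup e_{n+i}$ is essential, since otherwise its edges would be parallel in both graphs. By Lemma 2.1(7), $C_1$ and $C_2$ are not homotopic. They therefore share a vertex, so each $e_i$ joins consecutive vertices. But then $C_4$ is disjoint from both $C_1$ and $C_2$, which is impossible. \qed

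A disk face is {\it positive\/} if all its edges are. Orient its boundary so that labels increase along the corners, and write $i\to j$ for a side leading from a corner on handle $i$ to a corner on handle $j$. This side has labels $i+\frac12$ and $j-\frac12$. The successive bigons beyond it, and the first face after them, have corners on the handles
$$(i+t,\ j-t),\qquad t=1,2,\dots \eqno(2.1)$$

An {\it $x$-face\/} is a disk face of the subgraph formed by all the vertices and the positive edges having a label $x$. It is a union of positive faces. Inside it we represent handles by the integers between $x$ and $x+n_b$, and call a side $i\to j$ {\it rising\/} if $i<j$. A rising side has no label $x$, and Lemma 2.1(1) gives $j\geq i+2$. The next lemma holds on an annulus as well as on a torus; part (2) is due to Hayashi and Motegi [HM].

\begin{lemma}
(1) The number of positive edges with a label $x$ is at most the number of vertices plus the number of $x$-faces.

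(2) Every $x$-face contains a Scharlemann cycle.
\end{lemma}

\proof (1) is Euler's formula. For (2), keep crossing rising sides. By (2.1) the side just crossed is not rising in the new face. The dual graph is a tree, so we reach a face without rising sides, and all its corners lie on one handle. \qed

\begin{lemma}
For given $\Delta,n_1,n_2$ there are only finitely many cores.
\end{lemma}

\proof It suffices to bound the number of circles of $F_1\cap F_2$, since the core then has a triangulation of bounded size in which $r_1,r_2$ are simplicial. The circles cut $F_a$ into annuli and pieces of negative Euler characteristic. The latter, which we call large, have at most $3n_a$ boundary curves in all.

Take a component of a regular neighborhood of the circles and the annuli. It is a circle bundle whose fiber is essential in $M$, so each of its boundary tori bounds a solid torus or a boundary collar. Add those solid tori and collars which lie outside it, obtaining a Seifert manifold $V\neq M$. Each frontier torus of $V$ bounds a solid torus or collar containing $V$. A large piece lies in no solid torus or collar, so there is only one frontier torus. Thus $V$ fibers over a disk with at most one cone point or hole, and $F_a\cap V$ lies over at most $3n_a/2$ arcs. By minimality the arcs bound no bigon free of the cone point or hole, so any two meet at most twice. Summing over the maximal such $V$ gives the bound. \qed

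From now on we work with sequences of examples. We suppress the index and pass to subsequences freely. Constants implicit in $O(\cdot)$ do not depend on the index.

\section{If $n_2\to\infty$ then $n_1$ is bounded}

In this section $Y=M(r_b)$, $T=\hat F_b$, $K=K_b$, and $n=n_b\to\infty$.

\begin{lemma}
Suppose $T$ separates. Fix $j\geq3$ and $0<\epsilon<1/4$, and let $1\leq k=o(n)$. Then $F_a$ cannot contain a $j$-gon $\Pi$, made of positive faces, whose corners use only handles in $[-k,k]$ and each of whose sides is followed by at least $\epsilon n$ bigons.
\end{lemma}

\proof Shrink the attached solid torus to $K$. By (2.1), the edges following the $i$-th side have labels $t$ and $c_i-t$, where $c_i$ is even and $|c_i|\leq2k$. The bigons between them form a band joining two arcs of $K$. We give the points of $K$ with parameter $\pm t$ the {\it height\/} $t$. Let $\Sigma$ be the union of $\Pi$, these $j$ bands, and the arc of $K$ containing their corners.

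Over an interval $I$ of heights, starting at $O(k)$ and of length $\epsilon n-O(k)$, the complex $\Sigma$ is a product $\Theta\times I$, where $\Theta$ is a graph with two vertices and $j$ edges. This product has a neighborhood $U=S\times I$, where $S$ is an orientable surface with spine $\Theta$. Moreover $T\cap U$ is the part over $I$ of
$$\tilde S=\{(z,t)\in S\times\R : t\equiv h(z) \bmod 1\},$$
where $h:S\to\R/\Z$ has degree $-c_i$ along the $i$-th edge. The image of $H_1(S)$ under $h$ is $d\Z$, with $d=\gcd(c_i-c_{i'})$. As $d$ is even (possibly zero), translation by $1$ preserves no component of $\tilde S$.

Two vertices in one component of $\tilde S$ whose heights differ by $O(k)$ are joined by a path on which the height varies by $O(k)$. To see this, write the difference as a sum of terms $c_i-c_{i'}$, and order the terms so that the partial sums stay small. It follows that $H_1(\tilde S)$ is generated by {\it short\/} loops, meaning loops on which the height varies by $O(k)$.

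\medskip
STEP 1. {\it Short loops in $T\cap U$ are inessential on $T$.}

Otherwise some short simple cycle of the graph $T\cap\Sigma$ is essential on $T$. Its translates $\gamma_t$ over $I$ are homotopic in $Y$, so they are all essential. The cycles $\gamma_t,\gamma_{t+1}$ are disjoint and cobound an embedded annulus $B_t$ made of bigons. This annulus is not parallel into $T$, since pushing $T$ across it would reduce $n$. As $|I|/k\to\infty$, we can choose four disjoint annuli $B_t$, two on each side of $T$.

Their boundaries cut $T$ into annuli. Define the length of each of these to be the number of vertices in its interior plus half the number on its boundary. We may then picture $T$ as a circle of length $n$, and the $B_t$ as four chords with distinct endpoints. A closed surface assembled from chords and arcs of the circle can be perturbed so that its number of intersections with $K$ is at most the total length of those arcs.

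Two chords from opposite sides can be joined by two disjoint arcs to form an embedded surface of length less than $n$. If this were a torus it would be essential, because $T$ cuts it into two essential annuli. So it is always a Klein bottle. Hence both annuli on one side are {\it twisted\/}: their boundary curves, when oriented in parallel on the annulus, have opposite directions on $T$.

A twisted chord forms a Klein bottle with either arc that it cuts off, so it is a diameter by Lemma 2.1(8). Let $B'$ be a chord from the other side. It crosses this diameter, for otherwise the two give a Klein bottle of length less than $n/2$. The two chords can therefore be joined in two ways, with lengths adding up to $n$. Both lengths must be $n/2$, so the diameter is the perpendicular bisector of $B'$. This cannot hold for two different diameters.

\medskip
STEP 2. {\it Capping off $S$.}

By Step 1, short loops have zero intersection numbers, so $\tilde S$ is planar. Also, a component $\delta$ of $\bdd S$ on which $h$ has degree zero lifts to curves $\delta_t$ bounding disks $D_t\subset T$. For fixed $\delta$ these disks all contain the same number of vertices. Indeed, if two consecutive ones did not, we could replace the one with more vertices by an annulus in $\delta\times I$ and a parallel copy of the other, reducing $n$.

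If $d=0$, the components of $\tilde S$ are copies of $S$. Each copy in $T$ lies in the disk bounded by exactly one of its boundary curves. That disk has more vertices than the others, so it corresponds to the same $\delta$ for all copies. We exclude this $\delta$ from what follows. If $d>0$, then away from the ends of $I$ the component of $T\cap U$ adjacent to $\delta_t$ is also adjacent to $\delta_{t+d}$. It cannot lie in $D_t$, since $D_{t+d}$ would then have fewer vertices than $D_t$.

Thus $D_t$ does not contain the adjacent component. It contains no other component reaching away from the ends of $I$, since it would also contain an adjacent disk $D_{t'}$. After shortening $I$ by $O(k)$, the disks $D_t$ are therefore disjoint and meet $U$ only in their boundaries. By irreducibility consecutive disks cobound balls, which stack up to tubes $D^2\times I$ attached along the annuli $\delta\times I$.

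The part of $\Sigma$ below $I$ is connected, misses these annuli, and meets $T$ in $O(k)$ components. So it misses the tubes once $I$ is shortened again by $O(k)$. Other parts of $K$ may run through the tubes. By stretching a collar of one $D_t$ along each tube, and shortening $I$ slightly, we make these parts vertical without changing $|K\cap T|$.

Adding the tubes to $U$ gives a product $\hat S\times I$, in which $T$ is still given by $t\equiv h(z)$ and $K$ consists of $m+2$ vertical arcs. Each arc meets $T$ about $|I|$ times, so $m=O(1)$.

Choose a generic height $t_0$ near the bottom of $I$. Let $V$ be a regular neighborhood of the union of $\hat S\times t_0$ and the part of $\Sigma$ below it. Then $V$ is obtained from $\hat S\times[0,1]$ by attaching a $1$-handle along $K$, and then a $2$-handle along $\Pi$ and its bands. The $2$-handle runs $j$ times over the $1$-handle, always in the same direction. If $d=0$, then $\hat S$ is a disk and $V$ is a punctured lens space of order $j$. This is impossible, as $Y$ is irreducible and toroidal. So $d>0$.

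\medskip
STEP 3. {\it Twisting.}

Now $\hat S$ has a planar infinite cyclic cover with no compact boundary component. A union of $l$ consecutive fundamental domains has Euler characteristic $l\chi(\hat S)$ up to an error bounded in $l$, and its number of boundary curves is also bounded in $l$. Hence $\hat S$ is an annulus or a torus. After a vertical shear of size $O(k)$, we may assume that $h=d\theta$ for a circle coordinate $\theta\in\R/\Z$ on $\hat S$. We take $V$ with respect to this product structure.

Let $T'$ be the component of $\bdd V$ containing the top copy of $\hat S$. If $\hat S$ is a torus then $T'=\hat S$. Otherwise $T'=\hat S\cup A'$, where $A'$ results from $\hat S$ by tubing and then compressing along a non-separating curve. So $A'$ is an annulus and $T'$ is again a torus. The knot meets $A'$ in $m$ points, and $T\cap A'$ has $O(k)$ components. By finger moves, which add $O(k)$ points to $K\cap T$, we bring these $m$ points close to $\bdd A'$.

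Let $w$ be the largest integer such that $t_0+wd$ lies in $I$, and perform $w$ Dehn twists along $T'$ in the $\theta$ direction. The $m+2$ vertical arcs over $[t_0,t_0+wd]$ become, after an isotopy, helices on which $t-d\theta$ is constant. These miss $T$. Each of the at most $m$ arcs crossing $A'$ acquires $wd$ intersections with $T$. So a homeomorphism of $Y$ carries $K$ to a knot meeting $T$ at most $n-2wd+O(k)$ times. Since $wd=\epsilon n-O(k)$, the preimage of $T$ contradicts the minimality of $n$. \qed

\begin{prop}
If $n_b\to\infty$, then the number of $x$-faces of $\Gamma_a$, summed over all labels $x$, is $o(n_an_b)$.
\end{prop}

\proof Fix $l$ and a small $\epsilon>0$. We claim that for large $n$, every $x$-face with between $3$ and $l$ sides contains a non-bigon face having a corner within $\epsilon n$ of $x$.

Suppose we have a sequence of counterexamples $E$. By Lemmas 2.3(2) and 2.1(2), $T$ separates. Each $E$ consists of at most $l-2$ non-bigon faces and the families between and around them. We may assume that their pattern is constant, and that the sizes of the families and the positions of the corners, divided by $n$, converge. Merge non-bigon faces that are joined by families of size $o(n)$. This gives a tree of polygons in which every side is followed by at least $\epsilon'n$ bigons, for some $\epsilon'>0$.

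If the corners of one of these polygons have different limit positions, then some side rises by a definite fraction of $n$. By (2.1) and Lemma 2.1(3), the family beyond that side stops no later than at an S-bigon. So it leads to another polygon, whose entry side does not rise in the limit. Continuing, we reach a polygon whose corners all have the same limit position. After renumbering the handles, this contradicts Lemma 3.1, and the claim follows.

There are at most $3n_a$ families in $\Gamma_a$, so the non-bigon faces have at most $6n_a$ corners. By the claim, the $x$-faces with between $3$ and $l$ sides number $O(\epsilon n_an)$ in total. Each label lies on at most $3n_a$ edges, so those with more than $l$ sides number at most $6n_an/l$. Those with two sides number $O(n_a)$, by Lemma 2.1(3) and (4). Now let $\epsilon\to0$ and $l\to\infty$. \qed

\begin{cor}
If $n_2\to\infty$, then $n_1$ is bounded, and all but $o(n_2)$ vertices of $\Gamma_2$ have at most $n_1$ negative edge ends.
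\end{cor}

\proof By Lemma 2.3(1) and Proposition 3.2, $\Gamma_1$ has at most $(\frac12+o(1))n_1n_2$ positive edges. If $n_1\to\infty$, the same holds for $\Gamma_2$. This is impossible, since each of the $\frac32n_1n_2$ edges is positive in one of the graphs. So $n_1$ is bounded, and all but $o(n_2)$ labels $x$ have no $x$-face. For these labels Lemma 2.3(1) gives the second statement. \qed

\section{The case $n_1$ bounded}

The result of this section will be used twice, so we allow a slightly more general setting. Let $F=F_1$, with $p=n_1$ constant. In place of $F_2$ take a surface $Q$ with $q$ boundary curves of slope $r_2$, which caps off to a torus or to an annulus with boundary disjoint from $F$. As before, no component of $F\cap Q$ is trivial. Let $\Gamma$ be the graph on $\hat Q$ and $\Gamma'$ the graph on $\hat F$. The {\it density\/} of a collection of objects is the limit of their number divided by $q$, and {\it almost all\/} means all but a collection of density zero. The sequence may be constant, in which case almost all means all.

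Following [GW, Section 6], call $F$ {\it kleinian\/} if $\hat F$ bounds a twisted $I$-bundle over a Klein bottle which $K_1$ and $Q$ meet in fibers. That side is colored black and the other white. Every black corner then belongs to a bigon, so for $p\geq4$ there is no white Scharlemann cycle. We make three assumptions.

\smallskip
(A) Almost every vertex of $\Gamma$ has at most $p$ negative edge ends.

(B) Each negative family of $\Gamma'$ has density at most $1$.

(C) Either $F$ is kleinian, or $\Gamma$ has no two S-bigons with disjoint labels.
\smallskip

Two S-bigons with disjoint labels give two M\"obius bands. One of the two annuli of $\hat F$ between their boundaries completes them to a Klein bottle meeting $K_1$ at most $p/2$ times. By Lemma 2.1(8), we can therefore achieve (C) by choosing $F$ kleinian whenever $p\geq4$ and such a Klein bottle exists.

Take a regular neighborhood of the union of $F$, $T_0$, the disk faces of $\Gamma$ with at most six sides, and, if $F$ is kleinian, its black side. Let $R$ be the result of capping off its boundary spheres.

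\begin{prop}
Assume (A), (B) and (C). Then $\hat F$ separates and $\bdd R$ consists of tori. If $p\geq4$, then either $\bdd R-T_0$ has at most one component, or almost every corner of $\Gamma$ belongs to a disk face.
\end{prop}

The proof occupies the rest of the section. By (A) the positive edges have density at least $p$, so Lemma 2.3 gives a Scharlemann cycle. Hence $\hat F$ separates and $p$ is even. The faces on each side are attached to a closed surface of genus $p/2+1$, formed by $F$ and annuli in $T_0$.

Suppose $p=2$. By Euler's formula the disk faces have density at least $2$, and the corners of each color have density $3$. So the disk faces of each color have density at least $\frac12$, and one of them has at most six sides. Its boundary is essential on the surface of genus two, because its edges are essential arcs of $F$. This proves the proposition for $p=2$.

Assume from now on that $p\geq4$. The {\it vector\/} of a disk face records the algebraic number of its corners on each handle. If the vectors of the faces in $R$ on one side have rank $p/2$, then that side contributes at most one component to $\bdd R$, and it is a torus.

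Call a label {\it ordinary\/} if it is not a label of an S-bigon. Let $\Gamma^+$ be the subgraph of positive edges, and call a corner of a non-disk face of $\Gamma^+$ a {\it gap}. At a vertex with a positive edge, every negative end lies in a gap. A positive triangular face is {\it good\/} if, for every ordinary label $y$, it lies in a $y$-face with three sides. Each of the three families adjacent to a good triangle thus contains every ordinary label.

\begin{lemma}
Suppose there is an ordinary label. Then

(1) almost every gap contains every ordinary label;

(2) almost every corner of a positive face belongs to a bigon or a good triangle, and good triangles have positive density;

(3) the vertices with at most one gap have positive density.
\end{lemma}

\proof Let $g$ be the density of gaps. Give a positive face with $l$ sides the area $l-2$, and let $\alpha$ be the density of area. Euler's formula for $\Gamma^+$ gives $\alpha\leq2-g$.

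Let $y$ be ordinary. Let $e_y$ be the density of positive edges with a label $y$, and $f_y$ that of $y$-faces. By (A), almost every gap contains $y$ at most once, so $e_y\geq3-g$. Every $y$-face has area at least $1$ by Lemma 2.1(3). Hence
$$2-g\leq e_y-1\leq f_y\leq\alpha\leq2-g.$$
Equality holds throughout, which gives (1) and the first part of (2).

If $\alpha=0$, Euler's formula shows that the positive families have density at most $1$. One of them then has at least $p$ edges, and so contains every label twice, contradicting Lemma 2.1(3). Thus $\alpha>0$ and $g<2$. \qed

By (A) and Lemma 4.2, if there is an ordinary label then a positive density of vertices have $2p$ consecutive positive ends such that the corners between them all belong to bigons or good triangles. We call these vertices {\it full}.

\begin{lemma}
Suppose there is an ordinary label. Up to shifting and reversing the numbering of the handles, a good triangle is of one of the following types.

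(0) A Scharlemann cycle whose labels include all ordinary labels. In this case $p=4$.

(I) A triangle $-1\to1\to1\to-1$, with an S-bigon on handle $0$ and a bigon $(1,-1)$ beyond its first side.

(II) A triangle $-2\to0\to2\to-2$, with S-bigons on handles $-1$ and $1$, and bigons $(0,-2)$ and $(2,0)$, beyond its first two sides.
\end{lemma}

\proof Work in a three-sided $y$-face containing the triangle. If there is no rising side, the triangle is a Scharlemann cycle. It is not extended, so $y$ is one of its labels. Every label is then a label of a Scharlemann cycle, and $p=4$ by Lemma 2.1(4).

The family beyond a rising side $i\to j$ must pass through an S-bigon before it reaches the label $y$, and must continue past it because $y$ is ordinary. By Lemma 2.1(3), the S-bigon is adjacent to the triangle. So $j=i+2$, which leaves (I) and (II). \qed

\begin{lemma}
If there is an ordinary label and $F$ is kleinian, then $\bdd R-T_0$ is empty or a single torus.
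\end{lemma}

\proof Otherwise some nonzero function $\lambda$ on the white handles annihilates the vectors of all white bigons and triangles. Good triangles are white, of type (I) or (II), and Lemma 4.3 shows that $\lambda$ vanishes at their corners.

Fix a good triangle. Let $J=\{u,u+2,\dots,w\}$ be the maximal run of white handles which contains its corners and on which $\lambda=0$. One of its sides $i\to j$ has $i+j\neq u+w$. For this side, the first white pair in (2.1) not contained in $J$ has one member in $J$ and the other equal to $u-2$ or $w+2$. This pair is not annihilated by $\lambda$, so it is not a bigon. Hence the family on that side has all its labels in $[u-\frac32,w+\frac32]$, and no label outside this interval is ordinary. The triangle already supplies two labels of S-bigons inside the interval. By Lemma 2.1(4), at most two white handles lie outside $J$.

At a full vertex, consider consecutive corners on the handles $w+2,w+3,w+4$. Since $\lambda(w+2)\neq0$, the first belongs to a bigon, whose other corner must be on $w+4$. In the same way the third belongs to a bigon whose other corner is on $w+2$. With the black bigon between them, these form an extended Scharlemann cycle, a contradiction. \qed

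\begin{lemma}
If there is an ordinary label and $F$ is not kleinian, then $\bdd R-T_0$ is empty or a single torus.
\end{lemma}

\proof Type (II) is excluded by (C). Suppose first that almost all good triangles have type (0). Then $p=4$, and positive families have at most three edges. Triangles of type (0) cannot occur on opposite handles, so by (2.1) no family joins two of them. Almost every full vertex would then have at most six consecutive positive ends, which is absurd.

So a positive density of good triangles have the form in (I). By (C), S-bigons occur only on handle $0$ and on at most one of the handles $\pm1$. Hence at least one of the labels $\pm\frac{p-1}2$ is ordinary. The families on the sides $-1\to1$ and $1\to-1$ therefore both extend to the edge with labels $\pm\frac{p-1}2$. The next face has two corners on handle $p/2$, and is not a bigon by (C).

At their common vertex these two families give $p$ consecutive ends, with labels from $-\frac{p-1}2$ to $\frac{p-1}2$. Suppose there is a gap on each side of this run. Outside a set of density zero, both gaps contain the ordinary label just mentioned, so one of them has $p$ ends. By (A) and Lemma 4.2(1) there is then no other gap, and the valence is $2p$ instead of $3p$. It follows that some good triangle $f$ has two corners on handle $p/2$. By Lemma 4.3, $p=4$.

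The odd side has faces with vectors $(1,1)$ and $(2,1)$. The even side has $f$ and the S-bigon on handle $0$. So both sides have full rank. Moreover, one side has a bigon with vector $(1,1)$ and two faces on which the difference of the coordinates takes distinct nonzero absolute values. If there is an S-bigon on handle $1$ or $-1$, this is the odd side. If not, then $f$ is a Scharlemann triangle and $\frac52$ is ordinary, so the side $1\to1$ is followed by a bigon $(2,0)$, and we use the even side.

Compressing along this bigon leaves a surface of genus two, on which the other two faces have non-separating, non-parallel boundaries. So that side contributes nothing to $\bdd R$. \qed

\begin{lemma}
Proposition 4.1 holds if no label is ordinary.
\end{lemma}

\proof Here $p=4$ by Lemma 2.1(4), and $F$ is kleinian by (C). Let the black handles be $0$ and $2$. Each carries an S-bigon, and the edges of these S-bigons form two disjoint essential cycles on $\hat F$. So exactly two families of $\Gamma'$ join the vertices $\pm\frac12$, and likewise for $\pm\frac32$.

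The disk faces have density at least $5$ and the black bigons have density $3$. Thus the white disk faces have density at least $2$, while the corners on each white handle have density $3$. If the positive edges have density $e\geq4$, then the positive white faces have density at least $e/2-1$ and their corners have density at most $e$. So one of them has at most four sides, and it uses both white handles.

We may assume that the white faces in $R$ have rank one, since otherwise we are done. A white bigon with zero vector would lie in a family of four edges which are loops in $\Gamma'$, contrary to Lemma 2.1(5). So all white bigons and triangles are positive, and they all have the same vector.

If there were no white bigons, almost all white corners would belong to triangles, and these use the two handles unequally. So there is a white bigon, and there is no white triangle. Let $\beta$ be the density of white bigons. Each is adjacent to its own S-bigon on handle $0$, so $\beta\leq1$ by (B). The density of white disk faces is at most $\beta+(6-2\beta)/4\leq2$. Equality holds, so almost all corners belong to disk faces.

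It remains to see that $\bdd R$ consists of tori. Compress the white surface along a bigon with edges $e_1,e_2$. The result is $\hat F$ tubed along a single $1$-handle, whose feet are neighborhoods of $e_1$ and $e_2$. Every other white disk face gives a cyclic word in $\pi_1(\hat F)*\Z$, in which cancellation can occur only at an edge parallel in $\Gamma'$ to $e_1$ or $e_2$. A trivial word needs at least two such edges, so by (B) the faces with trivial word have density at most $1$. The remaining white disk faces have density at least $1$, and one of them has at most six sides. It compresses the surface of genus two to one or two tori. \qed

This completes the proof of Proposition 4.1.

\section{The limit manifold}

\begin{lemma}
Suppose $n_2\to\infty$. Then, along a subsequence, the manifolds $M$ are obtained from one hyperbolic manifold $W$, bounded by tori, by filling a fixed nonempty set of components of $\bdd W-T_0$ along slopes whose lengths tend to infinity. The slopes $r_1,r_2$ may be taken constant.
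\end{lemma}

\proof By Corollary 3.3 and Lemma 2.2, Proposition 4.1 applies with $Q=F_2$. Since $p$ is fixed, boundedly many of the faces suffice to build $R$, so $R$ has only finitely many homeomorphism types. Each torus of $\bdd R-T_0$ cuts off from $M$ a solid torus, a boundary collar, or a knot exterior lying in a ball. The last can be replaced by a solid torus without changing $M$. Thus $M$ is a Dehn filling of $R$, and has bounded volume because Dehn filling does not increase simplicial volume.

The manifolds $M$ may be taken distinct, since each has finitely many toroidal slopes. The J{\o}rgensen--Thurston theorem [Th, Chapters 5 and 6] now gives $W$. By the hyperbolic Dehn surgery theorem, each $r_a$ takes only finitely many values. \qed

In the rest of this section and in the next, $W$ is any manifold satisfying the conclusion of Lemma 5.1 for a sequence with $n_2\to\infty$. We use Agol's inequality [Ag, Theorem 5.1 and its proof]: the boundary curves of an essential surface $S$ on a cusp torus of a hyperbolic manifold have total length at most $6|\chi(S)|$.

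Isotope $F_1$ to meet the solid tori of $M-W$ minimally, in $j$ meridian disks. Then $F_1\cap W$ is essential and has Euler characteristic $-p-j$. Since the filling slopes become long, Agol's inequality forces $j=0$. So $F_1\subset W$, and $W(r_1)$ is toroidal. By [Ka, Theorem 1.1], $Z=W(r_2)$ is irreducible. It is not a solid torus, because it has toroidal fillings.

\begin{lemma}
$Z$ contains an incompressible annulus joining two different boundary components.
\end{lemma}

\proof Suppose not. Then no Seifert piece of the JSJ decomposition of $Z$ contains two components of $\bdd Z$. Isotope $\hat F_2$ in $M(r_2)$, disregarding $K_2$, to meet the solid tori of $M(r_2)-Z$ minimally, in $j$ meridian disks. Then $S=\hat F_2\cap Z$ is essential in $Z$.

Suppose $j=0$. An essential torus of $Z$ is a JSJ torus or is vertical in a Seifert piece. Up to Dehn twists along vertical tori there are only finitely many of these. Such twists extend over every filling of $Z$, so $n_2$ is bounded, a contradiction.

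So $j>0$. Make $S$ meet the JSJ pieces in essential surfaces. Each of these has Euler characteristic between $-j$ and $0$. Fix flat metrics on the boundary tori of the pieces, and call such a torus {\it long\/} if the total geodesic length of its intersection with $S$, divided by $j$, tends to infinity. We may assume that this ratio is bounded on the other tori. Some filled component $T'$ of $\bdd Z$ is long.

By Agol's inequality, no boundary torus of a hyperbolic piece is long. In a Seifert piece whose base orbifold has negative Euler characteristic, $S$ meets a regular fiber $O(j)$ times. So on a long boundary torus of such a piece, the slope of $S$ converges to the fiber slope. In a twisted $I$-bundle over the Klein bottle, $S$ has one of the two fiber slopes. Since fibers do not match across a JSJ torus, no JSJ torus is long.

Thus $T'$ is the only long boundary torus of a Seifert piece. As the slope on $T'$ varies, the base of this piece has negative Euler characteristic and $S$ is horizontal in it, of degree $O(j)$. The algebraic intersection numbers of a horizontal surface with fixed section curves on the boundary tori add up to a fixed multiple of the degree. They are $O(j)$ on the tori other than $T'$, and hence also on $T'$. So $T'$ is not long, a contradiction. \qed

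In particular $\bdd W$ has at least three components. Choose an annulus $\hat A$ as in Lemma 5.2 meeting $K_2$ in the least possible number $m$ of points. Then $m\geq1$, and $A=\hat A\cap W$ is essential. Fix one manifold $M$ far along the sequence and a minimal $F=F_1\subset W$. We take $F$ kleinian if $p\geq4$ and $W(r_1)$ contains a Klein bottle meeting $K_1$ in $p/2$ points. Let $\Gamma\subset\hat A$ and $\Gamma'\subset\hat F$ be the intersection graphs.

\begin{lemma}
(1) $\Gamma'$ has no $x$-face for any $x$.

(2) A negative family of $\Gamma'$ has at most $m$ edges. If one has $m$ edges, then all edges of $\Gamma$ are positive.

(3) $p=2$.
\end{lemma}

\proof (1) Otherwise $\Gamma'$ has a Scharlemann cycle. Tubing $\hat A$ along its handle and compressing along its face gives an annulus with the same boundary meeting $K_2$ in $m-2$ points.

(2) As in Lemma 2.1(6), any $m$ consecutive edges form disjoint essential cycles in $\hat A$, because an inessential cycle would yield a cable space in $W$ [GLi]. If there is more than one cycle, then two of them cobound an annulus made of bigons. Substituting it for the part of $\hat A$ between them reduces $m$. So there is one cycle, and all vertices of $\Gamma$ have the same sign. Given $m+1$ edges $e_1,\dots,e_{m+1}$, either $e_{m+1}$ is parallel to $e_1$ in $\Gamma$, or the cycle $e_2\cup\dots\cup e_{m+1}$ is inessential. Both are impossible.

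(3) The constant sequence $(F,A)$ satisfies (A) by (1) and Lemma 2.3, (B) by (2), and (C) by the choice of $F$. Here $R\subset W$, and each torus of $\bdd R-T_0$ cuts off at most one component of $\bdd W$. So there are at least two such tori. The faces of $\Gamma$ meeting $\bdd\hat A$ have corners and are not disks. By Proposition 4.1, $p=2$. \qed

\section{The limit manifold is unique}

The graph $\Gamma'$ now has two vertices, of opposite signs. At each there is one family of $\rho\geq0$ loops, and these loops are the negative edges of $\Gamma$. The other $3m-2\rho$ edges fall into at most four families, which we call {\it classes}. Lemma 5.3 has the following consequences.

No label occurs twice on the loops at one vertex of $\Gamma'$. Hence $\rho\leq m/2$, and each vertex of $\Gamma$ has at most two negative ends among its six. A class has at most $m$ edges, and at most $m-1$ if $\rho>0$. In particular, two ends with the same label at a vertex of $\Gamma$ are never in the same class.

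Color the sides of $F$ black and white. On each side the faces of $\Gamma$ are attached to a surface of genus two, and we call a disk face {\it separating\/} if its boundary separates that surface. Positive faces are non-separating, and separating faces have even length. By Euler's formula there are at least $2m$ disk faces, of which at least $2m-2\rho$ are positive. A non-positive disk face uses a loop at each vertex of $\Gamma'$, so there are at most $\rho$ of these of each color. Disk faces with parallel boundaries use the same families in the same cyclic order.

\begin{lemma}
Each side of $F$ contains exactly one component of $\bdd W-T_0$.
\end{lemma}

\proof Otherwise the white side, say, contains two. A non-separating white disk face would produce a torus cutting off both, which is impossible in $W$. So all white disk faces are separating, hence mutually parallel, and there are at most $\rho\leq m/2$ of them. There are at most $3m/2$ black disk faces. Since the total is at least $2m$, all black corners belong to bigons, $\rho=m/2$, and there are exactly $\rho$ white disk faces, each with two negative edges.

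These faces are not bigons, since that would give four consecutive negative ends at a vertex. Some white corner lies in a non-disk face, so their length is less than $6$. Hence they have length $4$. The two positive edges of such a face are in one class, since otherwise its boundary would be nonzero in mod $2$ homology. That class has at least $2\rho=m$ edges, a contradiction. \qed

It follows that all non-separating disk faces of one color are parallel, since two non-parallel ones would produce a sphere cutting off a boundary torus. In particular, non-positive disk faces are separating whenever their color has a positive face.

\begin{lemma}
$\Gamma$ has a black S-bigon and a white S-bigon with exactly one class in common.
\end{lemma}

\proof Let $\mu_B,\mu_W$ be the numbers of black and white positive faces, so that
$$\mu_B+\mu_W\geq2m-2\rho. \eqno(6.1)$$
A positive face of length at least $3$ uses some class twice. Indeed, edges in distinct classes have the same cyclic order at the two vertices of $\Gamma'$, while the corners of one color reverse cyclic order. So the permutation taking each edge of the face to the next would be a reflection, and the length would be $2$.

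With (6.1) and the bounds on the classes, this shows that both colors have positive faces, and that those of one color, say black, are bigons. Call an edge {\it free\/} if it is positive and lies in neither class of the black bigons. A white positive face has a free edge. Otherwise an essential curve of $\hat F$ lying in $F$ would miss both faces. It would lie on both of the tori obtained by compressing along them, and so give an essential annulus in $W$.

Suppose the lemma fails. Then the white positive faces either have length at least $3$, or are bigons with two free edges. If $\rho=0$, then (6.1) forces $m$ bigons of each color, using $4m$ distinct edges. So $\rho>0$.

\medskip
CLAIM. {\it No component of $\Gamma^+$ lies in a disk.}

At most two corners at a vertex belong to black S-bigons, so every vertex has a gap. Suppose some component lies in a disk. Take an end block $\Lambda$ of an innermost one, and let $w$ be its cut vertex, or any vertex if there is none. All vertices of $\Lambda$ lie on its outer boundary, so its faces are dual to a tree. Each vertex $z\neq w$ has at least four consecutive ends in $\Lambda$, so $\Lambda$ has a white face.

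The black side of a free edge lies in a non-disk face of $\Gamma^+$. So at an endpoint $z\neq w$ of a free edge of a white face $f$, we see in turn $f$, a black bigon, and another white face. We call the latter a neighbor of $f$. In particular the next edge of $f$ is not free, so $f$ has length at least $3$.

The white faces of $\Lambda$, joined across black bigons, form a tree, and those incident to $w$ form a path, possibly empty. A face off the path has at least two neighbors. An end face of the path has a neighbor across an edge missing $w$, and this neighbor is off the path. The tree therefore has a leaf off the path, which is a contradiction. This proves the claim.

\medskip
By the claim, equality holds in (6.1). So there are exactly $\rho$ non-positive disk faces of each color. Those of one color are separating, and hence parallel. If they have length at least $4$, then counting corners shows that the number $\mu$ of positive faces of that color satisfies
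$$2\mu+4\rho\leq3m. \eqno(6.2)$$

Suppose instead that they are bigons. The boundary of such a bigon separates the two annuli into which the loops cut $\hat F$. So the positive faces of that color have all their edges in one of these annuli. Let it contain $c\leq2m-2$ non-loop edges. At a vertex of $\Gamma'$, these $c$ ends lie between two runs of $\rho$ loop ends, whose labels are all distinct. So the residue of $c$ mod $m$ is at most $m-2\rho$. Hence $2\mu\leq c\leq2m-2\rho$, and (6.2) holds again.

Applying (6.2) to $\mu_B$ and using (6.1) gives $\mu_W\geq m/2$. As classes have fewer than $m$ edges, the white positive faces are bigons. Their edges are free, so $2(\mu_B+\mu_W)\leq3m-2\rho$. It follows that $\rho=\mu_B=\mu_W=m/2$, and that every positive edge lies on exactly one S-bigon. The situation is now symmetric in the two colors.

Not all corners belong to disk faces, so the non-positive faces of one color, say black, are bigons. A vertex of such a bigon has four consecutive positive ends. The outer two must lie on black S-bigons, so all four do. But the two black classes together consist of $m$ edges which are consecutive at each vertex of $\Gamma'$. They therefore have only two ends at each vertex of $\Gamma$, a contradiction. \qed

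\begin{prop}
Up to homeomorphism there is at most one triple $(W,T_0,r_1)$.
\end{prop}

\proof Take a regular neighborhood of the union of $F$, $T_0$ and the two bigons of Lemma 6.2. By Lemma 6.1 its two new boundary tori are boundary parallel, so it is homeomorphic to $W$.

The three classes involved form a theta graph filling $\hat F$, with one distinguished edge. This configuration is unique up to homeomorphism of $F$. Given its two edges, the boundary of each bigon is determined up to Dehn twists in the annulus of $T_0$ containing its corners. These twists extend over a collar of $T_0$ and preserve $r_1$. \qed

\section{The main theorem}

We use the following facts from [MP, Theorems 1.1--1.3 and their tables]. Slopes $\alpha,\beta$ are rational and in lowest terms.

\smallskip
(a) The exceptional slopes on a cusp of $N$ are $\infty,-3,-2,-1,0$. If $\alpha,\beta$ are not among them, then $N(\alpha,\beta)$ is hyperbolic unless $(\alpha,\beta)$ is, up to order, $(1,1)$, $(-4,-\frac12)$ or $(-\frac32,-\frac52)$.

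(b) $N(-3,\alpha,\beta)$ is toroidal if neither $\alpha$ nor $\beta$ is $-1$ or of the form $-1+1/l$ with $l\in\Z$.

(c) $N(0)$ is the union of a trefoil exterior and the product of a pair of pants with a circle. The torus between them remains essential after non-integral fillings of one or both of the remaining cusps.

(d) For $s\in\Z$, $N(0,s)$ is the trefoil exterior. The manifold $N(0,s,t/u)$ is a lens space, a connected sum of two lens spaces, or the Seifert manifold $(S^2,(2,-1),(3,1),(t+(s+4)u,u))$.

(e) If $|t|,|t'|\geq2$, then $N(-1,-3+t/u,-3+t'/u')=(S^2,(2,1),(t,-u),(t',-u'))$.
\smallskip

For odd $s\geq7$, put $E_s'=N\big(-3+\frac4s,\,-3+\frac4{2-s}\big)$.

\begin{lemma}
(1) For $s\geq6$, $E_s$ is hyperbolic with toroidal slopes $-3$ and $0$. The slope $0$ has hitting number at least $s-1$, and has order $s-1$ in $H_1(E_s)$.

(2) For odd $s\geq7$, $E_s'$ is hyperbolic with toroidal slopes $-3$, $-1$ and $0$. The slope $-1$ has order $2s-2$ in $H_1(E_s')$.

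(3) Each of the families $(E_s,-3,0)$, $(E_s',-3,-1)$ and $(E_s',0,-1)$ has infinitely many non-homeomorphic cores.
\end{lemma}

\proof Hyperbolicity follows from (a). By (b) and (c), $E_s(-3)$, $E_s'(-3)$ and $E_s'(0)$ are toroidal. By (d) and (e),
$$E_s(0)=(S^2,(2,-1),(3,1),(6,1)),\qquad E_s'(-1)=(S^2,(2,1),(4,-s),(4,s-2)).$$
Both have Euler number zero. They are torus bundles with monodromy of order $6$ and $4$ respectively, and in each the fiber is the only essential torus.

Orient the chain link so that all linking numbers are $1$. A class in $H^1(N(\alpha_1,\alpha_2,\alpha_3))$ is given by its values $x_1,x_2,x_3$ on the meridians, subject to $\alpha_ix_i+x_j+x_k=0$ for $\{i,j,k\}=\{1,2,3\}$. In our two cases the primitive solutions are
$$(1-s,\,1,\,-1)\qquad\text{and}\qquad(2s-2,\,s,\,s-2).$$
The slope on $T_0$ is integral, so the core of its filling is isotopic to the first meridian. It therefore meets the fiber algebraically $|x_1|$ times. This gives (1) and (2).

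A core contains the punctured fiber, whose boundary represents $\pm x_1$ times the slope. So the slope has order exactly $|x_1|$ in the homology of the core as well. These orders are unbounded, which proves (3). \qed

\begin{lemma}
In Lemma 5.1 we have $W=N$, with $r_1=-3$ and $r_2=0$.
\end{lemma}

\proof By Lemma 7.1 the sequence $(E_s,-3,0)$ has $n_2\to\infty$, and $N$ satisfies the conclusion of Lemma 5.1 for it. So Proposition 6.3 identifies any $(W,T_0,r_1)$ with $(N,T_0,-3)$. The slope $r_2$ is exceptional on $W$ by Lemma 5.2. By (a), the only exceptional slope at distance $3$ from $-3$ is $0$. \qed

\begin{thm}
The hitting numbers $n_1,n_2$ are uniformly bounded over all triples $(M,r_1,r_2)$ with $\Delta=3$ that are not equivalent to $(E_s,-3,0)$ for any $s\geq6$.
\end{thm}

\proof Otherwise there is a sequence of such triples with, say, $n_2\to\infty$. By Lemmas 5.1 and 7.2, $M$ is $N(\alpha)$ or $N(\alpha,\beta)$, and $(r_1,r_2)=(-3,0)$. If none of the filling slopes is an integer, then (c) gives a fixed essential torus in $M(0)$, and $n_2$ is bounded. So we may assume that $\alpha=s\in\Z$.

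Since $M(0)$ is toroidal, (d) shows that both cusps are filled and that $M(0)$ is Seifert fibered over the sphere with three exceptional fibers. An essential torus in it is horizontal, so its Euler number vanishes:
$$-\frac12+\frac13+\frac1{\beta+s+4}=0.$$
Hence $\beta=2-s$. Interchanging the two cusps if necessary, we get $M=E_s$ with $s\geq6$, a contradiction. \qed

At distance $2$ the count in the proof of Corollary 3.3 no longer gives a contradiction, and we do not know the answer to the following.

\begin{qtn}
Is $\min(n_1,n_2)$ universally bounded when $\Delta(r_1,r_2)=2$?
\end{qtn}

\end{document}
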